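\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fBCS}{\mathsf{f}_{\mathrm{BCS}}}
\newcommand{\gBCS}{\mathsf{g}_{\mathrm{BCS}}}
\newcommand{\Cu}{C_{\mathrm{univ}}}
\newcommand{\br}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

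\title{The BCS energy gap at weak coupling:\\ uniform universality, the leading correction, and nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy gap $\Xi$ of minimizers of the BCS functional with a weak radial interaction, at all temperatures $0\le T<T_c$. In one and two dimensions, and for $s$-wave pairing in three, we prove that $\Xi/T_c$ follows the universal BCS curve with a relative error that vanishes uniformly in $T$. This settles the joint limit left open by Henheik and Lauritsen (J.~Spectr.~Theory 15 (2025)), and it needs no sign condition on the Fourier transform of the interaction. For a single pairing channel and sufficient decay we compute the leading correction, which has relative size $T_c^2\log(1/T_c)$. For a single channel of non-zero angular momentum in three dimensions we prove that $\Xi=0$ at every temperature, while the order parameter is governed by a universal variational problem on the Fermi sphere.
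\end{abstract}

\section{Introduction}
In the theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS57}, the critical temperature $T_c$ and the energy gap $\Xi$ both depend sensitively on the interaction. At weak coupling their ratio is predicted not to. For $s$-wave pairing one expects
\begin{equation}\label{eq:intro}
\Xi\approx T_c\,\fBCS(h),\qquad h:=\sqrt{1-T/T_c},
\end{equation}
with one function $\fBCS$ for all materials. This function satisfies $\fBCS(1)=\pi\ee^{-\gamma_{\rm E}}\approx1.76$, where $\gamma_{\rm E}$ is Euler's constant, and
\[
\lim_{h\to0}\frac{\fBCS(h)}{h}=\Cu:=\sqrt{\frac{8\pi^2}{7\zeta(3)}}\approx3.06 .
\]

Langmann and Triola \cite{LT23} established \eqref{eq:intro} for $h$ bounded away from zero. The strongest result we know of is due to Henheik and Lauritsen \cite{HL25}. For interactions $\lambda V$ with $\hat V\le0$, they prove \eqref{eq:intro} when $h\gg\ee^{-c/\lambda}$ and when $h\ll\ee^{-c'/\lambda}$. These ranges do not meet, and the temperatures in between are left open. So is the case of non-zero angular momentum in three dimensions.

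We go beyond these results in three respects. First, we prove \eqref{eq:intro} uniformly in $h\in(0,1]$, for a larger class of potentials. In dimensions $d\le2$ this class contains every radial potential, under the standard integrability conditions, that has an attractive channel on the Fermi sphere. Second, we find the leading correction to \eqref{eq:intro}, and hence the optimal rate of convergence. Third, we treat non-zero angular momentum in three dimensions. There the gap function of every minimizer has a zero on the Fermi sphere, so that the system is superconducting but has no energy gap.

\subsection{Mathematical formulation of BCS theory}
Fix a dimension $d\in\{1,2,3\}$ and a chemical potential $\mu>0$, and write $\xi=p^2-\mu$. The pair interaction is $\lambda V$ with $\lambda>0$. The Fourier transform is unitary, and all operators act on even functions.

\begin{assumption}\label{ass:V}
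The potential $V$ is real and radial, and $V\in L^1(\R^d)\cap L^{p_V}(\R^d)$. Here $p_V=1$ for $d=1$, $1<p_V<\infty$ for $d=2$, and $p_V=3/2$ for $d=3$.
\end{assumption}

Multiplication by $v:=|V|^{1/2}$ is then a compact map from $H^1$ to $L^2$. Let $\cD$ be the set of states
\[
\Gamma(p)=\begin{pmatrix}\hat\gamma(p)&\hat\alpha(p)\\ \overline{\hat\alpha(p)}&1-\hat\gamma(p)\end{pmatrix},\qquad 0\le\Gamma(p)\le1,
\]
with $(1+p^2)\hat\gamma\in L^1$ and $\alpha\in H^1$ even. The BCS functional at temperature $T\ge0$ is
\[
\cF_T[\Gamma]=\int_{\R^d}\big(\xi\hat\gamma+T\operatorname{Tr}\Gamma\log\Gamma\big)\ud p+\lambda\br{\alpha,V\alpha}.
\]
For $x>0$ put $k_T(x)=x^{-1/2}\tanh(\sqrt x/2T)$ and $k_0(x)=x^{-1/2}$. We call an even function $\Delta$ \emph{admissible} if it is bounded and $\int|\Delta|^2(1+p^2)^{-1}\ud p<\infty$. Such a function defines a state $\Gamma_\Delta$ by
\[
K_T^\Delta=\frac1{k_T(\xi^2+|\Delta|^2)},\qquad
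\hat\alpha_\Delta=\frac{\Delta}{2K_T^\Delta},\qquad
\hat\gamma_\Delta=\frac12-\frac{\xi}{2K_T^\Delta}.
\]
The normal state is $\Gamma_0$, and we write $K_T=K_T^0$. The \emph{gap equation} for an admissible $\Delta$ reads
\begin{equation}\label{eq:gap}
\Delta=-2\lambda\,\widehat{V\alpha_\Delta},\qquad\text{equivalently}\qquad (K_T^\Delta+\lambda V)\alpha_\Delta=0 .
\end{equation}
Its solutions are continuous, since $V\alpha_\Delta\in L^1$.

We also need symmetric states. Let $Y_0=1$ on $\Sph^{d-1}$. For $d=2$ and even $\ell$, let $Y_\ell=\ee^{\ii\ell\varphi}$, where $\varphi$ is the polar angle. In these cases $\cD_\ell\subset\cD$ denotes the set of states for which $\hat\gamma(p)$ and $\hat\alpha(p)/Y_\ell(p/|p|)$ are radial.

\begin{prop}[\cite{HHSS08,DGHL18}; see Appendix~\ref{app:Gibbs}]\label{prop:exist}
Under Assumption~\ref{ass:V}, $\cF_T$ attains its minimum on $\cD$ and on each $\cD_\ell$. In either case, every minimizer equals $\Gamma_\Delta$ for a solution $\Delta$ of \eqref{eq:gap}.
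\end{prop}

\subsubsection{Critical temperature and energy gap}
The two quantities to be compared are
\[
\boxed{T_c:=\inf\{T>0:K_T+\lambda V\ge0\}}\qquad\text{and}\qquad
\boxed{\Xi:=\inf_{p\in\R^d}\sqrt{\xi^2+|\Delta(p)|^2}}\,,
\]
where $\Gamma_\Delta$ minimizes $\cF_T$ on $\cD$. The minimizers have $\Delta\not\equiv0$ when $T<T_c$ \cite{HHSS08}. They need not be unique, and our statements apply to each of them.

\subsubsection{Weak coupling}
As $\lambda\to0$, the pairing channel is selected by the compact operator \cite{FHNS07,HS08}
\[
(\cV_\mu u)(\omega)=(2\pi)^{-d/2}\int_{\Sph^{d-1}}\hat V(\sqrt\mu(\omega-\omega'))u(\omega')\ud\omega'
\]
on the even functions in $L^2(\Sph^{d-1})$. It acts as a scalar $e_\mu^{(\ell)}$ on the space $\cH_\ell$ of complex spherical harmonics of even degree $\ell\ge0$. For $d=1$ only $\ell=0$ occurs.

\begin{assumption}\label{ass:attr}
We have $e_\mu:=\inf_\ell e_\mu^{(\ell)}<0$.
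\end{assumption}

Let $\cL=\{\ell:e_\mu^{(\ell)}=e_\mu\}$ be the finite, non-empty set of leading channels, and let $\cH=\bigoplus_{\ell\in\cL}\cH_\ell$. If $\hat V\le0$ and $\hat V(0)<0$, then $e_\mu<0$ and $\cL=\{0\}$ by the Perron--Frobenius theorem. We extend $u\in\cH$ away from the Fermi sphere by
\begin{equation}\label{eq:sharp}
u^\sharp(p)=\frac{1}{(2\pi)^{d/2}e_\mu}\int_{\Sph^{d-1}}\hat V(p-\sqrt\mu\,\omega)u(\omega)\ud\omega,
\end{equation}
so that $u^\sharp(\sqrt\mu\,\cdot)=u$. Finally, in the coordinates $\xi$ and $\omega=p/|p|$,
\[
\mathrm dp=\nu N(\xi)\ud\xi\ud\omega,\qquad \nu=\tfrac12\mu^{d/2-1},\qquad N(\xi)=(1+\xi/\mu)^{d/2-1}.
\]

\subsection{Previous mathematical results}
\subsubsection{Zero temperature and the vicinity of $T_c$}
For $\hat V\le0$ and $T=0$, the limit $\Xi/T_c\to\pi\ee^{-\gamma_{\rm E}}$ is known at weak coupling \cite{HS08,HLR24}, at low density \cite{Lau21} and at high density \cite{HL22}. It was pointed out in \cite{HHSS08} that for other potentials $\Delta\not\equiv0$ need not imply $\Xi>0$.

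At fixed coupling, the limit $h\to0$ is described by Ginzburg--Landau theory \cite{FHSS12,FL16}; see \cite{FHO26} for critical points. For $d=2$, and for $s$-waves in $d=3$, the symmetry of minimizers in an interval below $T_c$ was determined in \cite{DGHL18}. Lemm and Roos \cite{LR26} recently used the weak-coupling behavior of the critical eigenfunction to exhibit a first-order transition in a spin-imbalanced model.

\subsubsection{Intermediate temperatures}
In \cite{LT23}, \eqref{eq:intro} is proved for $d=3$ and $h\ge\varepsilon>0$, with an error that is exponentially small in the coupling. For $\hat V\le0$ and $d\le3$, \cite[Theorem~2.4]{HL25} bounds the relative error in \eqref{eq:intro} by
\begin{equation}\label{eq:HL}
O(h^{-1}\ee^{-c/\lambda})\ \text{ if }|\cdot|^2V\in L^1,\qquad
O(h\ee^{c'/\lambda})+o(1)\ \text{ if }(1+|\cdot|)V\in L^2,
\end{equation}
with $c<c'$. The same bounds are obtained in \cite[Theorem~2.11]{HL25} for pure angular momentum in $d=2$. There the first bound needs further conditions on $V$ and excludes the lowest temperatures.

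\subsection{Outline of the paper}
Section~\ref{sec:results} introduces the universal objects and states the two theorems. They are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} contains the Gibbs principle behind Proposition~\ref{prop:exist} and some elementary estimates on $k_T$.

\section{Main results}\label{sec:results}
\subsection{The universal functional}
For $h\in(0,1]$ and $s\ne0$ define
\begin{equation}\label{eq:r}
r_h(s,y)=\frac{k_{1-h^2}(s^2+h^2y)-k_1(s^2)}{h^2},\qquad y\ge0,
\end{equation}
and let $r_0$ be the limit as $h\to0$. For $h\in[0,1]$ set
\[
J_h(y)=\int_\R r_h(s,y)\ud s,\qquad \Phi_h(y)=-\int_0^yJ_h(y')\ud y',\qquad
\cE_h(u)=\int_{\Sph^{d-1}}\Phi_h(|u|^2)\ud\omega .
\]
None of these objects depends on $V$ or $\mu$.

\begin{lem}[Properties of $J_h$]\label{lem:J}
The functions $J_h(y)$ and $J_h'(y)$ are continuous in $(h,y)\in[0,1]\times(0,\infty)$, and $J_h'<0$. Each $J_h$ has exactly one zero $y_h>0$. It depends continuously on $h\in[0,1]$, and $y_0=\Cu^2$. The function $\Phi_h$ is continuous and strictly convex on $[0,\infty)$, with its minimum at $y_h$. Moreover,
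\begin{equation}\label{eq:Phi01}
\Phi_0(y)=-2y+y^2/y_0,\qquad \Phi_1(y)=y\log(y/y_1)-y .
\end{equation}
\end{lem}

The proof is in Appendix~\ref{app:scalar}. We put
\[
\fBCS(h):=h\sqrt{y_h},\qquad \gBCS(h):=\frac1{4|J_h'(y_h)|}.
\]
The equation $J_h(y_h)=0$ is the one that defines $\fBCS$ in \cite{HL25}. The function $\gBCS$ is continuous and positive on $[0,1]$, with $\gBCS(0)=\Cu^2/8$ and $\gBCS(1)=\fBCS(1)^2/4$.

\subsection{Uniform universality and its leading correction}
Suppose that $\cL=\{\ell\}$, with $\ell=0$ if $d=3$. Then $Y_\ell^\sharp(p)=F(\xi)Y_\ell(\omega)$ for a function $F$ with $F(0)=1$. If $|\cdot|^4V\in L^1$, then $F$ is $C^2$ near $0$, and we define
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\mathrm d^2}{\mathrm d\xi^2}\Big[N(\xi)|F(\xi)|^4\Big]_{\xi=0}.
\end{equation}

\begin{thm}[BCS energy gap at all temperatures]\label{thm:main}
Let $d\in\{1,2,3\}$ and $\mu>0$, and let $V$ satisfy Assumptions~\ref{ass:V} and~\ref{ass:attr}. If $d=3$, assume that $\cL=\{0\}$. The following statements hold as $\lambda\to0$, uniformly in $h\in(0,1]$ and in the choice of minimizer at $T=(1-h^2)T_c$.
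\begin{itemize}
\item[(a)] We have
\[
\Xi=T_c\,\fBCS(h)\,\big(1+o(1)\big).
\]
If $|\cdot|^{2\beta}V\in L^1$ for some $\beta>0$, the error is $O(\ee^{-c/\lambda})$ for some $c>0$.
\item[(b)] Let $\cL=\{\ell\}$. For small $\lambda$ and up to a constant phase of $\Delta$, there is exactly one minimizer if $\ell=0$. If $\ell\neq0$ there are exactly two, which are mirror images. The function $|\Delta|$ is radial. If $|\cdot|^{2\beta}V\in L^1$ with $0<\beta<2$, then
\[
\Xi=T_c\,\fBCS(h)\,\big(1+O(T_c^\beta)\big).
\]
\item[(c)] Let $\cL=\{\ell\}$ and $|\cdot|^4V\in L^1$. Then
\[
\Xi=T_c\,\fBCS(h)\Big(1-\big(\kappa+o(1)\big)\,\gBCS(h)\,T_c^2\log\frac\mu{T_c}\Big).
\]
\end{itemize}
\end{thm}

The errors in (b) and (c) are exponentially small, because $\lambda\log(\mu/T_c)\to(2\nu|e_\mu|)^{-1}$; see \eqref{eq:Tc}.

\begin{rmk}[Joint limit]
Part (a) gives $\Xi/(hT_c)\to\Cu$ as $(\lambda,h)\to(0,0)$ in any manner, as conjectured in \cite[Remark~2.5]{HL25}. It removes both the factor $h^{-1}$ and the term $h\ee^{c'/\lambda}$ from \eqref{eq:HL}. Under the hypotheses of \cite[Theorem~2.4(a)]{HL25}, part (b) gives the error $O(T_c)$ for all $h$. For $d=2$ the theorem includes $T=0$, and part (a) allows several leading channels.
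\end{rmk}

\begin{rmk}[Optimality]
In general $\kappa\neq0$, so the rate in (c) cannot be improved in any dimension. Take $\hat V(p)=-\ee^{-\varepsilon p^2}$ with $\varepsilon$ small. As $\varepsilon\to0$, $F\to1$ in $C^2$ near $0$, so $\kappa\to(d-2)(d-4)/(4\mu^2)$. This is non-zero for $d=1,3$. For $d=2$ we have $F(\xi)=\ee^{-\varepsilon\xi}I_0(2\varepsilon\sqrt{\mu(\mu+\xi)})/I_0(2\varepsilon\mu)$, with $I_0$ the modified Bessel function. This gives $\kappa=16\varepsilon^2+O(\varepsilon^3)$.
\end{rmk}

\begin{rmk}[On the proof]
As in \cite{LT23,HL25}, we remove the logarithmic divergence by subtracting the problem at $T_c$. The Birman--Schwinger analysis goes back to \cite{FHNS07,HS08}. To keep the errors proportional to the right power of $h$, we first prove $\|\Delta\|_\infty\le ChT_c$ with $C$ independent of $\lambda$. We then make the subtraction in exact identities, Lemma~\ref{lem:energy} and \eqref{eq:key}. The latter is a solvability condition of the kind familiar from bifurcation theory. No input from Ginzburg--Landau theory is used. For the symmetry statement in (b) we follow the strategy of \cite{DGHL18}: minimize in one sector, then show that $K_T^\Delta+\lambda V\ge0$.
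\end{rmk}

\subsection{The case of non-zero angular momentum for $d=3$}
Let $\cM_{\ell,h}$ be the set of minimizers of $\cE_h$ on $\cH_\ell$. It is non-empty, since $\Phi_h$ grows at least linearly.

\begin{thm}[Nodes and universality in three dimensions]\label{thm:3d}
Let $d=3$ and $\mu>0$. Let $V$ satisfy Assumptions~\ref{ass:V} and~\ref{ass:attr}, with $\cL=\{\ell\}$ and $\ell\ne0$.
\begin{itemize}
\item[(a)] There is $\lambda_0>0$ such that for $\lambda<\lambda_0$ and all $0\le T<T_c$, the gap function of every minimizer has a zero on the Fermi sphere. In particular $\Xi=0$.
\item[(b)] Let $\lambda_n\to0$ and $h_n\in(0,1]$ with $h_n\to h_*\in[0,1]$, and let $\Gamma_{\Delta_n}$ be corresponding minimizers. Then
\[
\operatorname{dist}_{L^\infty(\Sph^2)}\Big(\frac{\Delta_n(\sqrt\mu\,\cdot)}{h_nT_c},\cM_{\ell,h_*}\Big)\to0,\qquad
\frac{\cF_T[\Gamma_{\Delta_n}]-\cF_T[\Gamma_0]}{h_n^4T_c^2}\to\frac\nu4\min_{\cH_\ell}\cE_{h_*}.
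\]
\item[(c)] There is an at most countable set $\mathcal Z_\ell\subset(0,1)$ such that for $h_*\in[0,1]\setminus\mathcal Z_\ell$,
\[
\frac{\|\Delta_n(\sqrt\mu\,\cdot)\|_{L^2(\Sph^2)}}{h_nT_c}\to\mathsf c_\ell(h_*)>0 .
\]
Both $\mathcal Z_\ell$ and the function $\mathsf c_\ell$ depend only on $\ell$.
\end{itemize}
\end{thm}

\begin{rmk}[An example]
Shell potentials, as in \cite{FL16}, satisfy the hypotheses. In terms of spherical Bessel functions, $e_\mu^{(\ell)}=(2\pi^2)^{-1}\int V(x)j_\ell(\sqrt\mu|x|)^2\ud x$. We have $j_0(\pi)=0$ and $j_2(\pi)^2=9/\pi^4>0.09$. The sum rule $\sum_{\ell\ge0}(2\ell+1)j_\ell^2=1$ gives $j_\ell^2\le(1-5j_2^2)/9<0.07$ near $\pi$ for all $\ell\ge4$. Hence $\cL=\{2\}$ for every non-zero $V\le0$ supported close enough to $|x|=\pi/\sqrt\mu$.
\end{rmk}

\begin{rmk}[Related work]
Weak-coupling functionals on the Fermi surface, and pairing states with nodes, are classical in physics \cite{AM61,Pok61,Mer74}. The functional $\cE_0$ is the weak-coupling form of the Ginzburg--Landau functional in \cite{FL16}. An element $u\in\cM_{\ell,h}$ satisfies $\int|u|^2J_h(|u|^2)\ud\omega=0$. If $u$ is a multiple of a single harmonic $Y_\ell^m$, this is the equation proposed in \cite[Remark~2.15]{HL25}.

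Gichev \cite{Gic04} proved that every complex spherical harmonic of positive degree on $\Sph^2$ has a zero. Together with (b), this would give only $\Xi=o(hT_c)$. For (a) we need zeros that survive perturbation, and these are provided by Lemmas~\ref{lem:complex} and~\ref{lem:zero}.
\end{rmk}

\begin{rmk}[Open cases]
Under Assumptions~\ref{ass:V} and~\ref{ass:attr}, the only case covered by neither theorem is $d=3$ with several leading channels. We do not determine the sets $\cM_{\ell,h}$ explicitly, and we do not know whether $\mathcal Z_\ell$ is empty.
\end{rmk}

\section{Proofs of the main results}\label{sec:proofs}
We argue along sequences. If one of the uniform statements failed, it would fail along a sequence with $\lambda\to0$ and $h\to h_*\in[0,1]$, and along all of its subsequences. It therefore suffices to prove each statement along \emph{some subsequence} of an arbitrary such sequence. We suppress the index and pass to subsequences freely. Constants $c,C>0$ do not depend on the index.

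Throughout, $\beta\in[0,2]$ is such that $|\cdot|^{2\beta}V\in L^1$; the value $\beta=0$ is always allowed. We write $C^\beta$ for the usual H\"older space of bounded functions. For integer $\beta$ it consists of the functions with bounded continuous derivatives up to order $\beta$. With $\br s=(1+s^2)^{1/2}$, we have for $0<\tau\le\mu$ and $\eta>0$
\begin{equation}\label{eq:int}
\int_{\R^d}\br{\xi/\tau}^{-3}\ud p\le C\tau,\qquad \int_{|\xi|>\eta}\br{\xi/\tau}^{-3}\ud p\le C_\eta\tau^3 .
\end{equation}
The following bounds are proved in Appendix~\ref{app:scalar}.

\begin{lem}[Bounds on $r_h$]\label{lem:r}
For $s\ne0$, $r_h(s,y)$ is continuous in $(h,y)\in[0,1]\times[0,\infty)$. Let $M\ge1$ and $0\le y\le M$. With $C$ depending only on $M$:
\begin{itemize}
\item[(i)] $\sqrt y\,|r_h(s,y)|\le C\br s^{-3}$.
\item[(ii)] If $|s|\ge1$ or $y\ge1/M$, then $|\partial_y^jr_h(s,y)|\le C\br s^{-3}$ for $0\le j\le3$.
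\item[(iii)] If $|s|\ge1$, then $\big|\partial_y^j\big(r_h(s,y)+\frac{y}{2|s|^3}\big)\big|\le C|s|^{-5}$ for $0\le j\le2$.
\end{itemize}
\end{lem}

The function $r_h$ enters through scaling. If $T=(1-h^2)T_c$ and $\Delta=hT_c\psi$, then
\begin{equation}\label{eq:R}
R:=\frac1{K_T^\Delta}-\frac1{K_{T_c}}=\frac{h^2}{T_c}\,r_h\Big(\frac\xi{T_c},|\psi|^2\Big).
\end{equation}
By Lemma~\ref{lem:r}(i) and \eqref{eq:int}, for $T_c\le\mu$,
\begin{equation}\label{eq:Rpsi}
\|R\psi\|_1\le Ch^2,\qquad\text{with $C$ depending on a bound for $\|\psi\|_\infty$.}
\end{equation}
This holds even if $T=0$ and $\psi$ has zeros.

\subsection{The linear problem}
\subsubsection{Birman--Schwinger principle}
Let $\sigma=\operatorname{sgn}V$. For $\phi\in L^2(\R^d)$ put $A\phi=\widehat{v\phi}$ and $A_\mu\phi=(A\phi)(\sqrt\mu\,\cdot)$. Since $\br x^\beta v\in L^2$, the map $A:L^2\to C^\beta$ is bounded. Since $v\in L^2$, the functions $A\phi$ with $\|\phi\|_2\le1$ are uniformly equicontinuous, and $A_\mu$ is a Hilbert--Schmidt operator into $L^2(\Sph^{d-1})$. We have
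\[
\cV_\mu=A_\mu\sigma A_\mu^*,\qquad u^\sharp=e_\mu^{-1}A\sigma A_\mu^*u .
\]
For a real even function $w(p)$, let $B[w]=v\,w(-\ii\nabla)\,v$. Its quadratic form is $\int w|A\phi|^2\ud p$, so
\begin{equation}\label{eq:B}
\|B[w]\|\le C\min\big\{\|w\|_1,\ \|(1+p^2)w\|_\infty\big\}.
\end{equation}
With $m(\tau)=2\nu\log(\mu/\tau)$, we claim that
\begin{equation}\label{eq:Blim}
m(\tau)^{-1}B[1/K_\tau]\to A_\mu^*A_\mu\quad\text{in norm as }\tau\to0 .
\end{equation}
Fix $\eta<\mu/2$. The region $|\xi|>\eta$ contributes $O_\eta(1)$ to $B[1/K_\tau]$, by \eqref{eq:B}. For $|\xi|\le\eta$, equicontinuity gives $\int|A\phi(|p|\omega)|^2\ud\omega=\|A_\mu\phi\|^2+o_{\eta\to0}(1)$, uniformly in $\|\phi\|_2\le1$. Moreover $\nu\int_{-\eta}^\eta N(\xi)k_\tau(\xi^2)\ud\xi=m(\tau)+O_\eta(1)$. Letting $\tau\to0$ and then $\eta\to0$ proves \eqref{eq:Blim}.

\begin{lem}\label{lem:BS}
Let $\lambda\to0$. Let $w$ be a sequence of even functions, each lying between two positive multiples of $(1+p^2)^{-1}$. Suppose that $\lambda B[w]\to c_0A_\mu^*A_\mu$ in norm, with $c_0\ge0$.
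\begin{itemize}
\item[(i)] The negative eigenvalues of $\lambda w^{1/2}Vw^{1/2}$ converge to those of $c_0\cV_\mu$. Here both are listed increasingly, with multiplicity, and padded with zeros.
\item[(ii)] Suppose also that $c_0\le1/|e_\mu|$, and that $\|\phi\|_2=1$ and $\|\phi+\lambda\sigma B[w]\phi\|_2\to0$. Then along a subsequence $A\phi\to u^\sharp$ in $C^\beta$, for some $u\in\cH\setminus\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For a compact operator $X$, polar decomposition shows that $X\sigma X^*$ and $|X|\sigma|X|$ have the same non-zero eigenvalues, with multiplicity. Apply this to $X=\sqrt\lambda\,w^{1/2}v$ and to $X_0=\sqrt{c_0}A_\mu$. By hypothesis $X^*X\to X_0^*X_0$, so $|X|\to|X_0|$ in norm. The claim follows from the min-max principle.

(ii) Since $A_\mu$ is compact, a subsequence of $\phi$ converges in $L^2$ to a unit vector $\phi_*$ with $\phi_*=-c_0\sigma A_\mu^*u$, where $u=A_\mu\phi_*$. Thus $c_0>0$, $u\neq0$ and $\cV_\mu u=-u/c_0$. As $-1/c_0\le e_\mu$, we must have $-1/c_0=e_\mu$. Hence $u\in\cH$ and $A\phi_*=u^\sharp$.
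\end{proof}

\subsubsection{The critical temperature}
We have $K_\tau+\lambda V\ge0$ if and only if $\lambda K_\tau^{-1/2}VK_\tau^{-1/2}\ge-1$. Choose $\tau$ so that $\lambda m(\tau)=c_0>0$. By \eqref{eq:Blim} and Lemma~\ref{lem:BS}(i), the inequality holds for small $\lambda$ if $c_0|e_\mu|<1$, and fails if $c_0|e_\mu|>1$. Since $K_\tau$ increases with $\tau$, we recover the known facts \cite{FHNS07,HLR24}
\begin{equation}\label{eq:Tc}
T_c>0,\qquad \lambda m(T_c)\to|e_\mu|^{-1},\qquad \lambda B[1/K_{T_c}]\to|e_\mu|^{-1}A_\mu^*A_\mu .
\end{equation}
The compact operator $K_\tau^{-1/2}VK_\tau^{-1/2}$ is norm continuous in $\tau>0$. Hence $K_{T_c}+\lambda V$ is non-negative and has a non-trivial kernel. We call $t$ a \emph{critical gap function} if
\[
t=2K_{T_c}\hat a=-2\lambda\widehat{Va}\qquad\text{for some }a\in\ker(K_{T_c}+\lambda V).
\]
Such a function is admissible, because $Va\in L^1\cap H^{-1}$.

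\begin{lem}[Critical gap functions]\label{lem:crit}
Along a subsequence there are $\ell\in\cL$ and functions $g_c(\xi)$ with $g_c(0)=1$ and the following property. For every $u\in\cH_\ell$, the function $t_u(p)=g_c(\xi)u(\omega)$ is a critical gap function, and $t_u\to u^\sharp$ in $C^\beta$.
\end{lem}

\begin{proof}
In each angular momentum sector, $K_{T_c}+\lambda V$ acts on the radial variable only. So for each $\lambda$ there are $\ell$ and $g_c\neq0$ such that $g_cu$ is critical for all $u\in\cH_\ell$.

A critical gap function equals $A\phi$ with $\phi=-2\lambda\sigma va$, and $\phi+\lambda\sigma B[1/K_{T_c}]\phi=0$. Choose any non-zero $u\in\cH_\ell$. By \eqref{eq:Tc} and Lemma~\ref{lem:BS}(ii), suitable multiples of $g_cu$ converge to $u_*^\sharp$ with $0\ne u_*\in\cH$. Their restrictions to the Fermi sphere lie in $\cH_\ell$. Hence eventually $\ell\in\cL$ and $g_c(0)\neq0$.

We may now take $\ell$ constant and normalize $g_c(0)=1$. For fixed $u\in\cH_\ell$, the limit $u_*$ above is a non-zero multiple of $u$, and therefore $g_cu\to u^\sharp$. Apply this to a basis of $\cH_\ell$ and use linearity.
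\end{proof}

\subsection{A priori bounds on $\Delta$}
\begin{prop}\label{prop:apriori}
Let $\lambda\to0$ and $h\in(0,1]$, and let $\Delta$ solve \eqref{eq:gap} at $T=(1-h^2)T_c$. Then along a subsequence $\psi:=\Delta/(hT_c)$ converges in $C^\beta$ to $u^\sharp$, for some $u\in\cH$, possibly zero.
\end{prop}

\begin{proof}
Write $\alpha=\alpha_\Delta$, $D=\|\Delta\|_\infty$ and $\phi=-2\lambda\sigma v\alpha$. Then $\Delta=A\phi$, so $D\le C\|\phi\|_2$. Since $2\hat\alpha=\Delta/K_T^\Delta$ and $v\in L^2$, we have for every $\tau>0$
\begin{equation}\label{eq:defect}
\|\phi+\lambda\sigma B[1/K_\tau]\phi\|_2\le C\lambda\,\Big\|\frac\Delta{K_T^\Delta}-\frac\Delta{K_\tau}\Big\|_1 .
\end{equation}

\emph{Step 1: $D\le C\lambda$.} From $|\hat\alpha|\le1/2$, $K_T^\Delta\ge|\xi|$ and \eqref{eq:gap},
\[
\|\alpha\|_{H^1}^2\le C+C\br{\alpha,K_T^\Delta\alpha}=C-C\lambda\br{\alpha,V\alpha}\le C+C\lambda\|\alpha\|_{H^1}^2 .
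\]
So $\|\alpha\|_{H^1}\le C$, and $D\le C\|\phi\|_2\le C\lambda$.

\emph{Step 2: $D\le ChT_c$.} Suppose instead that $D/(hT_c)\to\infty$, and put $\tau=\max\{D,T\}$. Then $\tau\to0$. Eventually $\tau\ge T_c/2$, because $T<T_c/2$ implies $h^2>1/2$. We have
\begin{equation}\label{eq:alphabd}
2|\hat\alpha|=|\Delta|/K_T^\Delta\le\min\{1,D/2T\}\le D/\tau,
\end{equation}
and also $|\Delta|/K_\tau\le D/\tau$. For $|\xi|\ge\tau$, both $1/K_T^\Delta$ and $1/K_\tau$ are within $C\tau^2|\xi|^{-3}$ of $|\xi|^{-1}$, by \eqref{eq:k2}. Hence the function under the $L^1$ norm in \eqref{eq:defect} is at most $CD\tau^{-1}\br{\xi/\tau}^{-3}$ in modulus. The right side of \eqref{eq:defect} is therefore at most $C\lambda D\le C\lambda\|\phi\|_2$.

Since $\lambda m(\tau)\le\lambda m(T_c/2)\to1/|e_\mu|$, Lemma~\ref{lem:BS}(ii) applies along a subsequence to $w=1/K_\tau$ and $\phi/\|\phi\|_2$. Thus $\Delta/\|\phi\|_2$ converges uniformly to a continuous function that does not vanish identically on the Fermi sphere. So there is a fixed set $U\subset\Sph^{d-1}$ of positive measure such that $|\Delta|\ge cD$ on $\Omega=\{\tau\le\xi\le2\tau,\ \omega\in U\}$.

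By \eqref{eq:gap}, $0\le\br{\alpha,(K_{T_c}+\lambda V)\alpha}=\br{\alpha,(K_{T_c}-K_T^\Delta)\alpha}$. We rewrite this as
\begin{equation}\label{eq:balance}
\int(K_{T_c}^\Delta-K_{T_c})|\hat\alpha|^2\ud p\le\int(K_{T_c}^\Delta-K_T^\Delta)|\hat\alpha|^2\ud p ,
\end{equation}
where both integrands are non-negative. On $\Omega$ we have $K_T^\Delta\le C\tau$, so $|\hat\alpha|\ge cD/\tau$. There we also have $K_{T_c}^\Delta-K_{T_c}\ge cD^2/\tau$, by \eqref{eq:k3} and $T_c\le2\tau$. As $|\Omega|\ge c\tau$, the left side of \eqref{eq:balance} is at least $cD^4/\tau^2$.

For the right side, let $0<T'\le T_c$ and $z=\sqrt{\xi^2+|\Delta|^2}/2T'\ge|\xi|/2T_c$. Then
\[
\partial_{T'}K_{T'}^\Delta=2(z/\sinh z)^2\le C\br{\xi/T_c}^{-3}.
\]
Using $T_c-T=h^2T_c$, \eqref{eq:alphabd} and \eqref{eq:int}, we bound the right side of \eqref{eq:balance} by $Ch^2T_c^2D^2/\tau^2$. Thus $D\le ChT_c$, a contradiction.

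\emph{Step 3: Convergence.} Put $\tilde\phi=\phi/(hT_c)$, so that $\psi=A\tilde\phi$. By Step~2, $\psi$ is bounded. Then \eqref{eq:defect} and \eqref{eq:Rpsi} give $\|\tilde\phi+\lambda\sigma B[1/K_{T_c}]\tilde\phi\|_2\le C\lambda$. If $\liminf\|\tilde\phi\|_2=0$, the claim holds with $u=0$. Otherwise Lemma~\ref{lem:BS}(ii) gives $\psi/\|\tilde\phi\|_2\to u_*^\sharp\ne0$ in $C^\beta$. Since $\psi$ is bounded, so is $\|\tilde\phi\|_2$, and a further subsequence gives the claim.
\end{proof}

\subsection{Reduction to the Fermi sphere}
For admissible $\Delta$ and $\alpha=\alpha_\Delta$, the Gibbs principle (Appendix~\ref{app:Gibbs}) gives
\begin{equation}\label{eq:F}
\cF_T[\Gamma_\Delta]-\cF_T[\Gamma_0]=\br{\Delta,\hat\alpha}+\lambda\br{\alpha,V\alpha}-\frac14\int_{\R^d}\int_0^{|\Delta(p)|^2}k_T(\xi^2+z)\ud z\ud p .
\end{equation}
Define
\[
\rho_h(s,y)=-\int_0^yr_h(s,y')\ud y',\qquad
\cG(\psi)=\frac1{\nu T_c}\int_{\R^d}\rho_h\Big(\frac\xi{T_c},|\psi(p)|^2\Big)\ud p .
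\]
For bounded $y$, Lemma~\ref{lem:r}(i) gives $|\rho_h|\le C\br s^{-3}$ and $\int\rho_h(s,y)\ud s=\Phi_h(y)$. For bounded $\psi$, the region $|\xi|>\mu/2$ contributes $O(T_c^2)$ to $\cG(\psi)$, by \eqref{eq:int}. In the remaining region we substitute $\xi=T_cs$ and use dominated convergence. This shows that
\begin{equation}\label{eq:Glim}
\cG(\psi)\to\cE_{h_*}(u)\qquad\text{whenever }h\to h_*\text{ and }\psi\to u^\sharp\text{ uniformly}.
\end{equation}

\begin{lem}[Energy identities]\label{lem:energy}
Let $\Delta=hT_c\psi$ be admissible and $T=(1-h^2)T_c$. Define $b\in H^1$ by $\hat b=R\Delta/2$, and put
\[
\mathcal R=\cF_T[\Gamma_\Delta]-\cF_T[\Gamma_0]-\tfrac\nu4h^4T_c^2\,\cG(\psi).
\]
If $\Delta$ is a critical gap function, then $\mathcal R=\lambda\br{b,Vb}$. If $\Delta$ solves \eqref{eq:gap}, then $\mathcal R\ge-\lambda\br{b,Vb}$.
\end{lem}

\begin{proof}
Let $\alpha=\alpha_\Delta$ and $\hat a=\Delta/(2K_{T_c})$, so that $b=\alpha-a$. By scaling,
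\[
h^4T_c\,\rho_h(\xi/T_c,|\psi|^2)=\frac{|\Delta|^2}{K_{T_c}}-\int_0^{|\Delta|^2}k_T(\xi^2+z)\ud z .
\]
Hence \eqref{eq:F} gives $\mathcal R=\br{\Delta,\hat\alpha}-\frac12\br{\Delta,\hat a}+\lambda\br{\alpha,V\alpha}$, and all three terms are real.

If $\Delta$ is critical, then $\Delta=-2\lambda\widehat{Va}$, and
\[
\mathcal R=-2\lambda\br{a,V\alpha}+\lambda\br{a,Va}+\lambda\br{\alpha,V\alpha}=\lambda\br{b,Vb}.
\]
If $\Delta=-2\lambda\widehat{V\alpha}$, then $\br{\Delta,\hat\alpha}=-2\lambda\br{\alpha,V\alpha}$ and $\frac12\br{\Delta,\hat a}=\br{a,K_{T_c}a}=-\lambda\br{\alpha,Va}$. Therefore
\[
\mathcal R=-\lambda\br{\alpha,V\alpha}-\br{a,K_{T_c}a}=\br{a,(K_{T_c}+\lambda V)a}-\lambda\br{b,Vb},
\]
and the first term on the right is non-negative.
\end{proof}

For bounded $\psi$, \eqref{eq:Rpsi} gives
\begin{equation}\label{eq:b}
|\br{b,Vb}|\le\|vb\|_2^2\le C\|\hat b\|_1^2\le Ch^6T_c^2 .
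\end{equation}
Now let $\Gamma_\Delta$ minimize $\cF_T$ on $\cD$. Take $u\in\cH$ from Proposition~\ref{prop:apriori} and $\ell\in\cL$ from Lemma~\ref{lem:crit}. For $u'\in\cH_\ell$, compare $\Gamma_\Delta$ with the state defined by the critical gap function $hT_ct_{u'}$. Lemma~\ref{lem:energy}, \eqref{eq:Glim} and \eqref{eq:b} yield
\begin{equation}\label{eq:chain}
\cE_{h_*}(u)\le\liminf\frac{\cF_T[\Gamma_\Delta]-\cF_T[\Gamma_0]}{\nu h^4T_c^2/4}
\le\limsup\frac{\cF_T[\Gamma_\Delta]-\cF_T[\Gamma_0]}{\nu h^4T_c^2/4}\le\cE_{h_*}(u').
\end{equation}
The same holds for minimizers on $\cD_\ell$ if $u'$ is a multiple of $Y_\ell$, since the trial state then lies in $\cD_\ell$.

\subsection{Proof of Theorem~\ref{thm:main}(a)}
\subsubsection{Convergence}
Under the hypotheses of the theorem, $\cH_\ell$ contains the unimodular function $Y_\ell$. Take $u'=\sqrt{y_{h_*}}\,Y_\ell$ in \eqref{eq:chain}. Since $y_{h_*}$ is the only minimum point of $\Phi_{h_*}$, we conclude that
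\begin{equation}\label{eq:modulus}
\psi\to u^\sharp\ \text{ in }C^\beta,\qquad |u|^2\equiv y_{h_*}.
\end{equation}
The definition of $\Xi$ gives
\begin{equation}\label{eq:Xi}
\min_{|\xi|\le\|\Delta\|_\infty}|\Delta|\le\Xi\le\min_{\xi=0}|\Delta| ,
\end{equation}
and $\|\Delta\|_\infty\le CT_c\to0$. Hence $\Xi/(hT_c)\to\sqrt{y_{h_*}}$. This is also the limit of $\fBCS(h)/h$, which proves the first assertion.

By \eqref{eq:modulus} there are also $\eta\in(0,\mu/2)$ and $M\ge1$ such that, eventually,
\begin{equation}\label{eq:shell}
|\psi|^2\le M\ \text{ on }\R^d,\qquad |\psi|^2\ge1/M\ \text{ for }|\xi|\le\eta .
\end{equation}

\subsubsection{Exponential rate}
We may assume $0<\beta\le1$. Let $\psi$ be any sequence of admissible functions that is bounded in $C^\beta$ and satisfies \eqref{eq:shell}. Put $\psi_\mu=\psi(\sqrt\mu\,\cdot)$ and $Z=\||\psi_\mu|^2-y_h\|_{L^2(\Sph^{d-1})}$.

Consider $\cG(\psi)$ and, for $\|\phi\|_2=1$, the integral
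\[
\frac{\br{\phi,vb}}{h^3T_c}=\frac1{2T_c}\int\overline{A\phi}\;\psi\;r_h(\xi/T_c,|\psi|^2)\ud p .
\]
In the shell $|\xi|\le\eta$ we replace $N$, $\psi$ and $A\phi$ by their values at $\xi=0$. By Lemma~\ref{lem:r}(ii), this costs at most $C\int|T_cs|^\beta\br s^{-3}\ud s\le CT_c^\beta$. The tails $|s|>\eta/T_c$ contribute $O(T_c^2)$. Therefore
\[
\cG(\psi)=\cE_h(\psi_\mu)+O(T_c^\beta),\qquad
\frac{\br{\phi,vb}}{h^3T_c}=\frac\nu2\int\overline{A_\mu\phi}\;\psi_\mu\,J_h(|\psi_\mu|^2)\ud\omega+O(T_c^\beta).
\]
On $[1/M,M]$, Lemma~\ref{lem:J} gives $|J_h(y)|\le C|y-y_h|$ and $\Phi_h(y)-\Phi_h(y_h)\ge c(y-y_h)^2$. In particular $\|vb\|_2\le Ch^3T_c(Z+T_c^\beta)$.

We apply these estimates to the minimizer and to the trial function $\sqrt{y_h}\,t_{Y_\ell}$, for which $Z=0$. Comparing their energies by Lemma~\ref{lem:energy}, we find for the minimizer
\[
cZ^2\le C\lambda Z^2+CT_c^\beta,\qquad\text{so that}\qquad Z^2\le CT_c^\beta .
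\]
A function $f$ in a bounded subset of $C^\beta(\Sph^{d-1})$ satisfies $|f|\ge\|f\|_\infty/2$ on a cap of radius $c\|f\|_\infty^{1/\beta}$. Hence $\|f\|_\infty^{2+(d-1)/\beta}\le C\|f\|_2^2$. It follows that
\[
|\psi|^2=y_h+O\big(T_c^{\beta^2/(2\beta+d-1)}\big)
\]
on the Fermi sphere, and by H\"older continuity also for $|\xi|\le CT_c$. Now \eqref{eq:Xi} and \eqref{eq:Tc} complete the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b) and (c)}
\subsubsection{Symmetry and uniqueness of minimizers}
Let $\cL=\{\ell\}$, and let $\Gamma_\Delta$ minimize $\cF_T$ on $\cD_\ell$. By the sentence after \eqref{eq:chain}, both \eqref{eq:modulus} and \eqref{eq:shell} hold for $\psi=\Delta/(hT_c)$. Then \eqref{eq:R} and Lemma~\ref{lem:r}(ii) give $\|R\|_1\le C$. By \eqref{eq:B} and \eqref{eq:Tc}, Lemma~\ref{lem:BS}(i) applies to $w=1/K_T^\Delta$ with $c_0=1/|e_\mu|$. So eventually $\lambda w^{1/2}Vw^{1/2}$ has at most $\dim\cH_\ell$ eigenvalues in $(-\infty,-1]$.

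On the other hand, $\alpha_\Delta$ lies in the kernel of $K_T^\Delta+\lambda V$. If $\ell\neq0$, so does its mirror image under $\varphi\mapsto-\varphi$, because $K_T^\Delta$ is radial. These are $\dim\cH_\ell$ linearly independent functions. They therefore span the kernel, and
\begin{equation}\label{eq:pos}
K_T^\Delta+\lambda V\ge0 .
\end{equation}

Let $\Gamma_{\Delta'}$ be any minimizer on $\cD$, and write $\alpha'=\alpha_{\Delta'}$ and $\chi(z)=k_T(\xi^2+z)$. From \eqref{eq:F}, the gap equation for $\Delta$, and the identity $(z\chi^2)'/\chi=(2z\chi)'-\chi$, we obtain
\[
\cF_T[\Gamma_{\Delta'}]-\cF_T[\Gamma_\Delta]=\br{\alpha',(K_T^\Delta+\lambda V)\alpha'}
+\frac14\int\int_{|\Delta|^2}^{|\Delta'|^2}(z\chi^2)'\Big(\frac1{\chi(z)}-\frac1{\chi(|\Delta|^2)}\Big)\ud z\ud p .
\]
For $\xi\ne0$, the functions $1/\chi$ and $z\chi^2=\frac z{\xi^2+z}\tanh^2(\sqrt{\xi^2+z}/2T)$ are strictly increasing in $z$. So the inner integral is non-negative, and it vanishes only where $|\Delta'|=|\Delta|$.

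The left side is non-positive. By \eqref{eq:pos}, $\Gamma_\Delta$ is a global minimizer, $|\Delta'|=|\Delta|$, and $\alpha'$ lies in the kernel. If $\ell=0$, then $\Delta'$ equals $\Delta$ up to a phase. If $\ell\neq0$, then $\Delta'=(c_++c_-\ee^{-2\ii\ell\varphi})\Delta$, and $|\Delta'|=|\Delta|$ forces $c_+c_-=0$. This proves the statements about minimizers in (b).

\subsubsection{An exact difference formula}
Let $t=t_{Y_\ell}=2K_{T_c}\hat a$. The equations for $t$ and $\Delta$ give $\br{t,\hat\alpha_\Delta}=-2\lambda\br{a,V\alpha_\Delta}=\br{\hat a,\Delta}$. This says that
\begin{equation}\label{eq:key}
\int_{\R^d}\overline{t(p)}\,\Delta(p)\Big(\frac1{K_T^\Delta(p)}-\frac1{K_{T_c}(p)}\Big)\ud p=0 .
\end{equation}
After a change of phase, $\psi=\sqrt y\,g(\xi)Y_\ell(\omega)$ with $y>0$ and $g(0)=1$. By \eqref{eq:modulus} and Lemma~\ref{lem:crit}, $y\to y_{h_*}$. Moreover $g$ and $g_c$ are uniformly bounded, and both converge to $F$ in $C^\beta[-\eta,\eta]$. Put
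\[
W=N\operatorname{Re}(\overline{g_c}\,g),\qquad q=|g|^2,\qquad H_s(\xi)=W(\xi)\,r_h(s,yq(\xi)).
\]
Then $H_{-s}=H_s$ and $H_s(0)=r_h(s,y)$.

Take the real part of \eqref{eq:key}, insert \eqref{eq:R}, and divide by $\nu|\Sph^{d-1}|h^3T_c\sqrt y$. Estimating the tails by Lemma~\ref{lem:r}(ii) and \eqref{eq:int}, we get the first of the two relations
\[
\int_{-\eta/T_c}^{\eta/T_c}H_s(T_cs)\ud s=O(T_c^2),\qquad
\int_{-\eta/T_c}^{\eta/T_c}H_s(0)\ud s=J_h(y)+O(T_c^2).
\]
The second follows from the definition of $J_h$. With the notation $\mathsf Df(x)=f(x)+f(-x)-2f(0)$, their difference reads
\begin{equation}\label{eq:second}
J_h(y)=-\int_0^{\eta/T_c}\mathsf DH_s(T_cs)\ud s+O(T_c^2).
\end{equation}

\subsubsection{Evaluation of the integral}
By \eqref{eq:shell}, Lemma~\ref{lem:r}(ii) and the chain rule, $\|H_s\|_{C^\beta[-\eta,\eta]}\le C\br s^{-3}$. Hence
\begin{equation}\label{eq:DH}
|\mathsf DH_s(T_cs)|\le C(T_cs)^\beta\br s^{-3}.
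\end{equation}
For $0<\beta<2$ this is integrable, and $J_h(y)=O(T_c^\beta)$.

Let $\beta=2$. By \eqref{eq:DH}, the range $s\le1$ contributes $O(T_c^2)$ to \eqref{eq:second}. For $s\ge1$, Lemma~\ref{lem:r}(iii) shows that $H_s+yWq/(2s^3)$ is $O(s^{-5})$ in $C^2[-\eta,\eta]$. This remainder also contributes $O(T_c^2)$. Thus
\[
J_h(y)=\frac y2\,T_c^2\int_{T_c}^\eta\frac{\mathsf D(Wq)(\xi)}{\xi^2}\,\frac{\mathrm d\xi}\xi+O(T_c^2).
\]
Since $Wq\to N|F|^4$ in $C^2$, the quotient $\mathsf D(Wq)(\xi)/\xi^2$ converges uniformly to $\mathsf D(N|F|^4)(\xi)/\xi^2$. The latter is bounded and tends to $\kappa$ as $\xi\to0$. We conclude that
\[
J_h(y)=\frac y2\,\big(\kappa+o(1)\big)\,T_c^2\log\frac\mu{T_c}.
\]

Both $y$ and $y_h$ tend to $y_{h_*}$. So Lemma~\ref{lem:J} and the mean value theorem give $y-y_h=-(4\gBCS(h)+o(1))J_h(y)$. The modulus of $\Delta$ on the Fermi sphere is $\delta:=hT_c\sqrt y$, and we have shown that
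\begin{equation}\label{eq:delta}
\frac\delta{T_c\,\fBCS(h)}=\sqrt{\frac y{y_h}}=
\begin{cases}
1+O(T_c^\beta),&0<\beta<2,\\
1-(\kappa+o(1))\,\gBCS(h)\,T_c^2\log(\mu/T_c),&\beta=2.
\end{cases}
\end{equation}

\subsubsection{From the order parameter to $\Xi$}
We have $\Xi^2=\min_{|\xi|\le\delta}(\xi^2+\delta^2q(\xi))\le\delta^2$, and $\delta\le CT_c$. If $\beta\le1$, then $q\ge1-C\delta^\beta$ on this interval. If $\beta\ge1$, then $q(\xi)\ge1-C|\xi|$, and $\xi^2-C\delta^2|\xi|\ge-C^2\delta^4/4$. So $\Xi/\delta$ equals $1+O(T_c^\beta)$ in the first case and $1+O(T_c^2)$ in the second. Together with \eqref{eq:delta}, this proves (b) and (c). \qed

\subsection{Non-zero angular momentum for $d=3$: Proof of Theorem~\ref{thm:3d}}
\subsubsection{Parts (b) and (c)}
Here $\cH=\cH_\ell$. Choose $u'\in\cM_{\ell,h_*}$ in \eqref{eq:chain}. Since $u\in\cH_\ell$, all the inequalities there are equalities, and $u\in\cM_{\ell,h_*}$. This proves (b).

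For small $y>0$ we have $\Phi_h(y)<0$, so $0\notin\cM_{\ell,h}$. For (c) it remains to show that $\|u\|_2$ is constant on $\cM_{\ell,h}$, except for countably many $h\in(0,1)$. For $h\in\{0,1\}$, formula \eqref{eq:Phi01} and stationarity under multiplication of $u$ by positive numbers give $\|u\|_2^2=-\min_{\cH_\ell}\cE_h$.

Let $0<h<1$ and $\theta=1-h^2$. Frullani's formula gives $\int_\R(k_\theta(s^2)-k_1(s^2))\ud s=-2\log\theta$. By scaling,
\[
h^2J_h(y)=-2\log\theta-I(h^2y/\theta^2),\qquad I(z):=\int_\R\big(k_1(s^2)-k_1(s^2+z)\big)\ud s .
\]
With $\tilde u=hu/\theta$, it follows that
\[
\frac{h^4}{\theta^2}\,\cE_h(u)=2\log\theta\,\|\tilde u\|_2^2+\int_{\Sph^2}\int_0^{|\tilde u|^2}I(z)\ud z\ud\omega ,
\]
and the last functional does not depend on $\theta$. Let $\tilde u_1,\tilde u_2$ be minimizers at $\theta_1<\theta_2$. Adding their two minimality inequalities gives $\|\tilde u_1\|_2\ge\|\tilde u_2\|_2$. For each $\theta$, consider the open interval between the smallest and the largest norm of a minimizer. These intervals are pairwise disjoint, so at most countably many are non-empty. This proves (c).

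\subsubsection{Part (a)}
The first lemma uses a convexity argument known in the physics literature; see, e.g., \cite{CSGD10}.

\begin{lem}[Minimizers are not real]\label{lem:complex}
Let $\ell\ne0$ and $h\in[0,1]$. No element of $\cM_{\ell,h}$ is a constant multiple of a real function.
\end{lem}

\begin{proof}
Otherwise there is a real $u\in\cM_{\ell,h}$, and $u\ne0$. For a rotation $O$, the function $(u+\ii\,u\circ O)/\sqrt2$ lies in $\cH_\ell$, and its squared modulus is $(u^2+(u\circ O)^2)/2$. By strict convexity of $\Phi_h$, its energy is lower than $\cE_h(u)=\cE_h(u\circ O)$ unless $u^2=(u\circ O)^2$. So $u^2$ is rotation invariant. Since $u$ is continuous, it is a non-zero constant. This contradicts $\ell\ne0$.
\end{proof}

The second lemma rests on the link between closed streamlines and nodes of a wave function, familiar from the theory of quantized vortices \cite{HGB74}.

\begin{lem}[Stable zeros]\label{lem:zero}
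Suppose that $u\in\cH_\ell$ on $\Sph^2$ is not a constant multiple of a real function. Then there is $\varepsilon>0$ such that every continuous $f:\Sph^2\to\mathbb C$ with $\|f-u\|_\infty<\varepsilon$ has a zero.
\end{lem}

\begin{proof}
The vector field $j=\operatorname{Im}(\bar u\nabla u)$ is divergence free, because $u$ is an eigenfunction of the Laplace--Beltrami operator. Where $u\ne0$, we have $j=|u|^2\nabla\arg u$. If $j$ vanished identically, $\arg u$ would equal a constant $\vartheta$ on some open set. By analyticity $\operatorname{Im}(\ee^{-\ii\vartheta}u)$ would then vanish everywhere, contrary to the hypothesis.

Since $\Sph^2$ is simply connected, $j=\nabla^\perp\Psi$ for a smooth, non-constant function $\Psi$. By Sard's theorem, $\Psi$ has a regular value in its range. A component $\mathcal C$ of that level set is a smooth closed curve, along which $j$ is tangent and nowhere zero. In particular $\varepsilon:=\min_{\mathcal C}|u|>0$. Orient $\mathcal C$ along $j$. The winding number of $u$ along $\mathcal C$ is then
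\[
\frac1{2\pi}\int_{\mathcal C}\frac{|j|}{|u|^2}\ud l>0 .
\]
If $\|f-u\|_\infty<\varepsilon$, then $f$ has the same winding number along $\mathcal C$. As $\mathcal C$ is contractible in $\Sph^2$, $f$ must vanish somewhere.
\end{proof}

Suppose that (a) fails. Then there are $\lambda_n\to0$, $h_n\to h_*$ and minimizers whose gap functions $\Delta_n$ have no zero on the Fermi sphere. By the proof of (b), a subsequence of $\Delta_n(\sqrt\mu\,\cdot)/(h_nT_c)$ converges uniformly to some $u\in\cM_{\ell,h_*}$. This contradicts Lemmas~\ref{lem:complex} and~\ref{lem:zero}. \qed

\appendix
\section{Additional proofs}\label{app}
\subsection{The Gibbs principle: Proposition~\ref{prop:exist} and formula \eqref{eq:F}}\label{app:Gibbs}
Existence on $\cD$ is proved in \cite[Section~3]{HHSS08}; see \cite[Proposition~1.2]{HL25} for the statement in all dimensions $d\le3$. That proof obtains the minimizer as an almost everywhere limit of convex combinations of a minimizing sequence. Such limits stay in $\cD_\ell$, so the proof applies to $\cD_\ell$ as well, as observed in \cite[Lemma~3.1]{DGHL18}.

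The computation that follows is standard; compare \cite[Section~3]{LR26}. If $\Delta$ is admissible, then $\Gamma_\Delta\in\cD$. Indeed, for $\xi>0$ we have $|\hat\alpha_\Delta|\le|\Delta|/(2\xi)$ and $\hat\gamma_\Delta\le|\Delta|^2/(4\xi^2)+\ee^{-\xi/T}$. At a fixed $p$ with $\xi\ne0$,
\[
\xi\hat\gamma-\operatorname{Re}(\bar\Delta\hat\alpha)+T\operatorname{Tr}\Gamma\log\Gamma
=\frac\xi2+\frac12\operatorname{Tr}\left[\begin{pmatrix}\xi&-\Delta\\-\bar\Delta&-\xi\end{pmatrix}\Gamma\right]+T\operatorname{Tr}\Gamma\log\Gamma .
\]
By the Gibbs principle, the unique minimizer of this expression among $2\times2$ density matrices is $\Gamma_\Delta(p)$. With $E=\sqrt{\xi^2+|\Delta|^2}$, the minimum is $\xi/2-T\log(2\cosh(E/2T))$, or $(\xi-E)/2$ if $T=0$. Its derivative with respect to $|\Delta|^2$ is $-k_T(E^2)/4$. Subtracting the value at $\Delta=0$ and integrating over $p$ gives \eqref{eq:F}.

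Let $\Gamma$ minimize $\cF_T$ on $\cD$ or on $\cD_\ell$, and put $\Delta=-2\lambda\widehat{V\alpha}$. This function is admissible, and $\Gamma_\Delta$ lies in the same set, because $V$ is radial. Write $\cF_T=\cF_T^0+\lambda\br{\alpha,V\alpha}$. Both $\cF_T^0$ and the set of states are convex. Comparing $\Gamma$ with $(1-\varepsilon)\Gamma+\varepsilon\Gamma_\Delta$ and letting $\varepsilon\downarrow0$ gives
\[
\cF_T^0[\Gamma]-\operatorname{Re}\br{\Delta,\hat\alpha}\le\cF_T^0[\Gamma_\Delta]-\operatorname{Re}\br{\Delta,\hat\alpha_\Delta}.
\]
Pointwise uniqueness now forces $\Gamma=\Gamma_\Delta$, so $\Delta$ solves \eqref{eq:gap}. \qed

\subsection{Scalar estimates: Proofs of Lemmas~\ref{lem:r} and~\ref{lem:J}}\label{app:scalar}
The partial fraction expansion of $\tanh$ gives $k_1(x)=4\sum_{n\ge0}(x+(2n+1)^2\pi^2)^{-1}$. So $k_1$ is smooth on $[0,\infty)$, and $k_1'<0$. As $x\to\infty$, the difference $k_1(x)-x^{-1/2}$ and its derivatives decay faster than any power. We also have $k_\theta(x)=\theta^{-1}k_1(x/\theta^2)$ and $\partial_\theta k_\theta(x)=-(2\theta^2)^{-1}\cosh^{-2}(\sqrt x/2\theta)$. Hence, for $0\le\theta\le1$ and $x>0$,
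\begin{equation}\label{eq:k1}
|k_\theta^{(j)}(x)|\le C_j(x+\theta^2)^{-j-1/2},\qquad |\partial_\theta k_\theta(x)|\le C(x+\theta^2)^{-5/2}.
\end{equation}
Likewise, for all $\theta\ge0$,
\begin{gather}
|k_\theta(x)-x^{-1/2}|\le C\theta^2x^{-3/2},\qquad |k_\theta'(x)+\tfrac12x^{-3/2}|\le C\theta^2x^{-5/2},\label{eq:k2}\\
(1/k_\theta)'(x)\ge c\,(x+\theta^2)^{-1/2}.\label{eq:k3}
\end{gather}

\begin{proof}[Proof of Lemma~\ref{lem:r}]
For $z\in[0,1]$ put $\theta_z=1-zh^2$ and $x_z=s^2+zh^2y$. For all $h\in[0,1]$,
\begin{equation}\label{eq:rint}
r_h(s,y)=\int_0^1\big(yk_\theta'-\partial_\theta k_\theta\big)(x_z)\Big|_{\theta=\theta_z}\ud z,\qquad
\partial_y^jr_h(s,y)=h^{2j-2}k_{\theta_1}^{(j)}(x_1)\quad(j\ge1).
\end{equation}
This shows the continuity. If $|s|\ge1$, or $y\ge1/M$, or $h\le1/2$, then $x_z+\theta_z^2\ge c\br s^2$ for all $z$. In these cases \eqref{eq:k1} gives the bounds in (i) and (ii). If $|s|\le1$ and $h\ge1/2$, then \eqref{eq:r} gives $|r_h|\le8y^{-1/2}+2$, which completes (i). For $|s|\ge1$, \eqref{eq:k2} gives $k_{\theta_z}'(x_z)=-\frac12|s|^{-3}+O(|s|^{-5})$. Together with \eqref{eq:k1} and \eqref{eq:rint}, this proves (iii).
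\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
Continuity of $J_h$ and $J_h'$, and the sign of $J_h'$, follow from \eqref{eq:rint}, Lemma~\ref{lem:r}(ii) and dominated convergence. By Lemma~\ref{lem:r}(i), $J_h$ is integrable near $0$, so $\Phi_h$ is continuous and strictly convex.

Since $r_h(s,0)>0$, monotone convergence shows that $J_h(y)>0$ for small $y$. For $h>0$, $r_h(s,y)$ decreases to the non-integrable function $-h^{-2}k_1(s^2)$ as $y\to\infty$. Hence $J_h(y)\to-\infty$. For $h=0$, the series for $k_1$ gives
\[
J_0(y)=\int_\R\Big(\frac1{2\cosh^2(s/2)}+yk_1'(s^2)\Big)\ud s=2-\frac{7\zeta(3)}{4\pi^2}\,y .
\]
So $y_h$ exists and is unique, and $y_0=\Cu^2$. It is continuous in $h$ because $J_h(y)$ is jointly continuous and strictly decreasing in $y$. Finally, $J_1'(y)=-\frac12\int_\R(s^2+y)^{-3/2}\ud s=-1/y$, so $J_1(y)=\log(y_1/y)$. Integration gives \eqref{eq:Phi01}.
\end{proof}

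\end{document}
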